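\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\H{{\cal H}}
\def\F{{\cal F}}
\def\CC{{\cal C}}
\def\Sym{{\rm Sym}}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\eps{\varepsilon}

\begin{document}
\title{Near-Optimal Tolerant Tests for Product States\\
       and Free-Fermion States of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest fidelity of an unknown quantum state with a product state
can be estimated within $\eps$, with failure probability $\delta$, from
$O(\eps^{-2}\log(1/\eps\delta))$ copies, for any number of parties and
any local dimensions. This is optimal for $\delta\leqslant\eps$, and
optimal up to the logarithm in general. The previous bound independent
of the system size was $2^{\tilde O(\eps^{-5})}$. The same result is
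proved for Slater determinants and for fermionic Gaussian states.
\end{abstract}

\section{Introduction} \label{intro}

How many copies of an unknown quantum state are needed to tell how far
it is from being unentangled? For a density matrix $\rho$ on
$\H_1\otimes\cdots\otimes\H_n$, let $F(\rho)$ be the maximum of
$\langle\varphi,\rho\varphi\rangle$ over unit product vectors $\varphi$.
When $\rho$ is pure, $1-F(\rho)$ is the geometric measure of entanglement
\cite{WG}. {\it Fully tolerant testing} is the problem of deciding
whether $F(\rho)\geqslant t+\eps$ or $F(\rho)\leqslant t$, for an
arbitrary threshold $t$. Any sufficiently accurate estimate of $F(\rho)$
solves it.

Harrow and Montanaro \cite{HM} showed that a test on two copies separates
$F=1$ from $F\leqslant 1-\eps$, uniformly in the size of the system.
Their analysis was sharpened in \cite{SW} and made exact in \cite{BJW},
but this test does not determine $F$. Bakshi et al.\ \cite{BBK} estimate
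$F$ with a number of copies that grows with $n$, and point out that order
$\eps^{-2}$ copies are necessary. The $k$-copy version of the test was
studied for two parties in \cite{SY}. Weinbrenner et al.\ \cite{WRG}
proved that the $k$-th root of its acceptance probability converges to
$F$, with dimension-dependent bounds.

Recently Bao, Helsen and Nguyen \cite{BHN} made this convergence uniform
in the size of the system. They obtained a fully tolerant tester with
$2^{\tilde O(\eps^{-5})}\log(2/\delta)$ copies. The true dependence on
$\eps$ was thus left anywhere between quadratic and exponential. For free
fermions, tests whose cost is independent of the number of modes were
found in \cite{IOP,YR,WL,BCW}. The tolerant versions in \cite{IOP,YR}
require a multiplicative gap between the two distances to be separated.

In this paper we determine the dependence on $\eps$ up to a logarithm,
for all of these classes and over the whole range of fidelities.

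\medskip

\noindent
{\bf Theorem} {\sl The largest fidelity of an unknown, possibly mixed,
state with the product states (resp.\ the Slater determinants, the pure
fermionic Gaussian states) can be estimated within $\eps$, with
probability at least $1-\delta$, from at most
$51\,\eps^{-2}\log(12/\eps\delta)$ copies, whatever the size of the
system. Order $\eps^{-2}\log(1/\delta)$ copies are necessary.}

\medskip

The proof has two parts. First, we compress one transposition to the
subspace accepted by the $k$-copy test. Apart from the eigenvalue $1$, the
spectrum of the compression lies below $O(k^{-2})$. Summing these errors
over $k$ gives a bound on the acceptance probability which is sharp for
product states. This probability is exponentially small, so we do not
estimate it by repeating the test. Instead we average the accepting
projection over all $k$-element subsets of the copies, measure the
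resulting operator once, and take the $k$-th root of the outcome.

Sect.2 collects the standard facts that we use. The results are stated
precisely in Sect.3 and proved in Sections 4 and 5. Sect.6 discusses the
running time and what remains open.

\section{Brief review on symmetric tensors and spherical functions}
\label{review}

All Hilbert spaces are complex and finite dimensional, and logarithms are
natural. We write $P_\psi=|\psi\rangle\langle\psi|$ for a unit vector
$\psi$. The {\it compression} of an operator $A$ to a subspace with
orthogonal projection $P$ is $PAP$, regarded as an operator on that
subspace.

Let $U(\sigma)$ permute the factors of $\otimes^k\H$, and let $U_{ij}$ be
the exchange of the factors $i$ and $j$. The operator
$S_k=\sum_\sigma U(\sigma)/k!$ is the orthogonal projection onto
$\Sym^k\H$. Decomposition into cosets gives
\begin{equation}
  S_{k+1}=\frac{1}{k+1}\Big(1+\sum_{j=2}^{k+1}U_{1j}\Big)(1\otimes S_k).
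\label{coset}
\end{equation}
For a unit vector $\psi\in\H$ and any $w\in\otimes^k\H$ we have
\begin{equation}
  \langle\psi\otimes w,\,U_{12}(\psi\otimes w)\rangle
  =\|(\langle\psi|\otimes1)w\|^2
  =\langle w,(P_\psi\otimes1)w\rangle .
\label{swap}
\end{equation}

We need the quantum de Finetti theorem in the following form \cite{CKMR}.
Let $w\in\Sym^L\H$ be a unit vector, $L\geqslant2$, and let $\sigma^{(2)}$
be its reduced density matrix on two factors. Then there is a probability
measure $\mu$ on the unit sphere of $\H$ such that
\begin{equation}
  \Big\|\sigma^{(2)}-\int P_\varphi\otimes P_\varphi\,d\mu(\varphi)\Big\|_1
  \leqslant\frac{8\dim\H}{L}.
\label{definetti}
\end{equation}
It will be used only in the limit $L\to\infty$ with $\H$ fixed.

Next, let $\F=\Lambda(\C^M)$ be the Fock space of $M$ fermionic modes, with
annihilation operators $c_1,\dots,c_M$. An $m$-particle Slater determinant
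is a unit vector $u_1\wedge\cdots\wedge u_m$. The even Gaussian states are
the unit vectors in the closure of
$\{z\exp A\,;\ z\in\C,\ A\in\Lambda^2(\C^M)\}$. The odd Gaussian states are
their images under the unitary operator $c_1+c_1^*$. A unit vector
$\varphi\in\Lambda^m(\C^M)$ is a Slater determinant if and only if it
satisfies the Pl\"ucker relations
\begin{equation}
  \sum_p c_p^*\varphi\otimes c_p\varphi=0.
\label{plucker}
\end{equation}
An even unit vector $\varphi$ is Gaussian if and only if
\begin{equation}
  \sum_p\big(c_p^*\varphi\otimes c_p\varphi
       +c_p\varphi\otimes c_p^*\varphi\big)=0;
\label{bravyi}
\end{equation}
see \cite{Br}.

Let $e_1,\dots,e_k$ be the standard basis of $\C^k$. For $f\in\F$, denote
by $f^{(i)}$ its image under the map induced by $u\mapsto u\otimes e_i$.
We identify $\otimes^k\F$ with $\Lambda(\C^M\otimes\C^k)$ by the unitary map
\[
  f_1\otimes\cdots\otimes f_k\ \longmapsto\
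  f_1^{(1)}\wedge\cdots\wedge f_k^{(k)} .
\]
Then $g\in{\rm U}(k)$ acts on $\otimes^k\F$ by the operator $\Gamma(g)$
induced by $1\otimes g$, as in Howe duality \cite{Ho}. We have
$\Gamma(g'\oplus g'')=\Gamma(g')\otimes\Gamma(g'')$, and a scalar
$t\in{\rm U}(1)$ acts on $\Lambda^m(\C^M)$ by $t^m$. The permutation matrix
of $\sigma$ acts as $({\rm sgn}\,\sigma)^mU(\sigma)$ on
$\otimes^k\Lambda^m(\C^M)$, and as $U(\sigma)$ on
$\otimes^k\Lambda^{\rm even}(\C^M)$.

Finally we recall the spherical functions of projective spaces
\cite[Ch.~V, \S4]{He}. Let either $G_k={\rm U}(k)$ and $a=1$, or
$G_k={\rm O}(k)$ and $a=1/2$. Let $k\geqslant2$, and let $\pi$ be an
irreducible unitary representation of $G_{k+1}$. The space of vectors fixed
by $G_1\times G_k$ has dimension at most one. If it contains a unit vector
$v$, then
\[
  \langle v,\pi(g)v\rangle=
  \frac{P_\ell^{(ak-1,\,a-1)}(2|g_{11}|^2-1)}{P_\ell^{(ak-1,\,a-1)}(1)}
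\]
for some integer $\ell\geqslant0$. Here $P_\ell^{(\alpha,\beta)}$ is the
Jacobi polynomial, and $\ell=0$ exactly when $\pi$ is trivial. In
particular, with $(x)_\ell=x(x+1)\cdots(x+\ell-1)$,
\begin{equation}
  \langle v,\pi(g)v\rangle=(-1)^\ell\frac{(a)_\ell}{(ak)_\ell}
  \qquad\mbox{if }\ g_{11}=0 .
\label{spherical}
\end{equation}

\section{Families of States and Their Fidelities} \label{results}

\subsection{The $k$-copy test}

By a {\it family} on $\H$ we mean a nonempty set $\CC$ of unit vectors,
together with subspaces $W_k\subset\Sym^k\H$ $(k\geqslant1)$, such that
\begin{enumerate}
\item[(a)] $W_{k+1}\subset\H\otimes W_k$ for all $k$;
\item[(b)] if $\varphi\in\CC$, then $\varphi^{\otimes k}\in W_k$ for all $k$;
\item[(c)] every unit vector $\varphi$ with $\varphi\otimes\varphi\in W_2$
           belongs to $\CC$.
\end{enumerate}
By (b) and (c), $\CC$ is compact. Let $\Pi_k$ be the orthogonal projection
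onto $W_k$. For a density matrix $\rho$ put
\[
  F(\rho)=\max_{\varphi\in\CC}\langle\varphi,\rho\varphi\rangle,\qquad
  Z_k(\rho)=\Tr\big[\Pi_k\,\rho^{\otimes k}\big],
\]
and write $F(\psi)=F(P_\psi)$, $Z_k(\psi)=Z_k(P_\psi)$. Thus $Z_k$ is the
acceptance probability of the test $\{\Pi_k,1-\Pi_k\}$.

Let $R_k$ be the compression of $U_{12}$ to $\H\otimes W_k$. It is
self-adjoint and equals the identity on $W_{k+1}$, so it preserves
\[
  K_k=(\H\otimes W_k)\ominus W_{k+1}.
\]
Since $W_k\subset\Sym^k\H$, all the $U_{1j}$ have the same compression. By
(\ref{coset}), the compression of $S_{k+1}$ is therefore
$(1+kR_k)/(k+1)$. Hence
\begin{equation}
  R_k\geqslant-1/k .
\label{Rlower}
\end{equation}
We say that the family has {\it index} $\kappa\geqslant0$ if
\begin{equation}
  R_k\leqslant\theta_k\equiv\frac{1+\kappa}{k(k+\kappa)}
  \quad\mbox{on }K_k,\qquad\mbox{for all }k\geqslant2 .
\label{index}
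\end{equation}
Note that $k^{-2}\leqslant\theta_k<1$. A family of index $\kappa$ also has
every larger index.

\begin{lem} \label{closure}
{\rm(i)} The set of all unit vectors of $\H$, with $W_k=\Sym^k\H$, is a
family of index $0$.

\noindent{\rm(ii)} If $\CC'$ and $\CC''$ are families of index $\kappa$ on
$\H'$ and $\H''$, then
$\{\varphi'\otimes\varphi''\,;\ \varphi'\in\CC',\ \varphi''\in\CC''\}$, with
$W_k=W_k'\otimes W_k''$, is a family of index $\kappa$ on $\H'\otimes\H''$.

\noindent{\rm(iii)} If $\CC^{(i)}$ are families of index $\kappa$ on mutually
orthogonal subspaces $\H^{(i)}$ of $\H$, then their union, with
$W_k=\bigoplus_iW_k^{(i)}$, is a family of index $\kappa$ on $\H$.
\end{lem}

\noindent{\sl Proof : }
In all three cases (a) and (b) are clear.

(i) Property (c) is trivial. The operator $S_{k+1}$ vanishes on $K_k$, so
$R_k=-1/k$ there.

(ii) If $\varphi\otimes\varphi\in W_2'\otimes W_2''$, then
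$\varphi\otimes\varphi$ is invariant under the exchange of the two copies of
$\H'$. The reduced density matrix of $\varphi$ on $\H'$ then has purity
one. So $\varphi=\varphi'\otimes\varphi''$, and (c) follows from (c) for the
two factors.

We have $R_k=R_k'\otimes R_k''$, and $K_k$ is the orthogonal sum of
\[
  K_k'\otimes W_{k+1}'',\qquad W_{k+1}'\otimes K_k'',\qquad K_k'\otimes K_k''.
\]
On the first two spaces $R_k\leqslant\theta_k$. On the third, each eigenvalue
is a product of two numbers in $[-1/k,\theta_k]$, by (\ref{Rlower}). Such a
product is at most $\max\{k^{-2},\theta_k^2\}\leqslant\theta_k$.

(iii) A tensor square in $\bigoplus_i\H^{(i)}\otimes\H^{(i)}$ lies in a single
summand, which gives (c). The operator $U_{12}$ maps
$(\H^{(i)})^\perp\otimes W_k^{(i)}$ into
\[
  \H^{(i)}\otimes(\H^{(i)})^\perp\otimes\big(\otimes^{k-1}\H^{(i)}\big),
\]
and for $k\geqslant2$ this space is orthogonal to $\H\otimes W_k$. It maps
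$\H^{(i)}\otimes W_k^{(i)}$ into $\otimes^{k+1}\H^{(i)}$. Hence $R_k$ is the
direct sum of the $R_k^{(i)}$ and a zero operator. \hfill$\Box$

\medskip

By (i) and (ii), {\it the product states of any number of parties form a
family of index $0$}, with $W_k=\bigotimes_i\Sym^k\H_i$. In this case
$\{\Pi_k,1-\Pi_k\}$ is the $k$-copy product test of \cite{SY,WRG,BHN}.

\begin{lem} \label{fermion}
With suitable subspaces $W_k$, the Slater determinants form a family of
index $1$ on $\F$, and the pure Gaussian states form a family of index $2$
on $\F$. The same holds if the particle number, respectively the parity, is
prescribed.
\end{lem}

\noindent{\sl Proof : }
By Lemma \ref{closure}(iii) and unitary equivalence, it suffices to treat
two cases. For $m$-particle Slater determinants we take
\[
  \H=\Lambda^m(\C^M),\qquad G_k={\rm U}(k),\qquad
  \pi_k(g)=(\det g)^{-m}\,\Gamma(g).
\]
For even Gaussian states we take
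\[
  \H=\Lambda^{\rm even}(\C^M),\qquad G_k={\rm O}(k),\qquad
  \pi_k(g)=\Gamma(g).
\]
In both cases, the vectors of $\otimes^k\F$ fixed by the diagonal matrices in
$G_k$ form the space $\otimes^k\H$. On this space the permutation matrix of
$\sigma$ acts as $U(\sigma)$.

Let $W_k$ be the space of vectors of $\otimes^k\F$ fixed by $\pi_k(G_k)$. Then
$W_k\subset\Sym^k\H$. Moreover $\H\otimes W_k$ is the space of vectors of
$\otimes^{k+1}\F$ fixed by $G_1\times G_k$. This proves (a).

If $\varphi$ is the Slater determinant of an $m$-dimensional subspace
$E\subset\C^M$, then $\varphi^{\otimes k}$ spans the top exterior power of
$E\otimes\C^k$. So $\Gamma(g)$ multiplies it by $(\det g)^m$. If
$\varphi=z\exp A$, then $\varphi^{\otimes k}=z^k\exp(\sum_iA^{(i)})$, and
$\sum_iA^{(i)}$ is ${\rm O}(k)$-invariant. The invariance passes to limits of
such vectors. This proves (b).

Suppose that $\varphi\otimes\varphi\in W_2$. Then this vector is annihilated
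by the complexified Lie algebra of $G_2$. In the first case the matrix unit
$E_{12}$ gives (\ref{plucker}). In the second case $E_{12}-E_{21}$ gives
(\ref{bravyi}). This proves (c).

Finally, let $g\in G_{k+1}$ be the permutation matrix of the transposition
$(1\,2)$, so that $g_{11}=0$. The operator $R_k$ is the compression of
$\pi_{k+1}(g)$ to the vectors fixed by $G_1\times G_k$. Decompose $\pi_{k+1}$
into mutually orthogonal irreducible representations. The fixed line of each
summand, if there is one, is an eigenline of $R_k$ with eigenvalue
(\ref{spherical}). The trivial summands make up $W_{k+1}$, so only
$\ell\geqslant1$ occurs on $K_k$. The numbers (\ref{spherical}) alternate in
sign and decrease in modulus. The largest one with $\ell\geqslant1$ is thus
\[
  \frac{(a)_2}{(ak)_2}=\frac{a+1}{k(ak+1)},
\]
which is $\theta_k$ for $\kappa=1/a$. \hfill$\Box$

\medskip

The index controls the test in a way that does not involve $\dim\H$.

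\begin{thm} \label{soundness}
Consider a family of index $\kappa$, and let $k\geqslant1$. For every unit
vector $\psi$,
\begin{equation}
  F(\psi)\ \leqslant\ \big\|\Pi_k(P_\psi\otimes1)\Pi_k\big\|\ \leqslant\
  F(\psi)+\frac{1+\kappa}{k+\kappa}\big(1-F(\psi)\big).
\label{toeplitz}
\end{equation}
For every density matrix $\rho$, with $F=F(\rho)$,
\begin{equation}
  F^k\ \leqslant\ Z_k(\rho)\ \leqslant\
  \prod_{j=1}^k\Big(F+\frac{1+\kappa}{j+\kappa}(1-F)\Big).
\label{product}
\end{equation}
\end{thm}

\noindent{\sl Remark 1 : } For product states both upper bounds are attained,
for every $k$, by the maximally entangled vector of $\C^D\otimes\C^D$. Indeed
$F=1/D$, and
\[
  Z_k=\binom{D+k-1}{k}D^{-k}=\prod_{j=1}^k\Big(F+\frac{1-F}{j}\Big).
\]
Equality in (\ref{toeplitz}) then follows from (\ref{ratio}) below. For
$k=2$, the sharp bound at every value of $F$ is given in \cite{BJW}.

\noindent{\sl Remark 2 : } For product states, the two quantities in the
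theorem define the third and the first hierarchy of \cite{WRG}. The theorem
bounds their errors by $1/k$ and, after taking the $k$-th root, by
$(1+\log k)/k$. These rates hold for any number of parties and any
dimensions.

\subsection{The estimator}

Let $1\leqslant k\leqslant N$. For a $k$-element subset $I$ of
$\{1,\dots,N\}$, let $\Pi_I$ act as $\Pi_k$ on the factors of $\otimes^N\H$
labelled by $I$, and as the identity on the others. Put
\begin{equation}
  T=\binom{N}{k}^{-1}\sum_{|I|=k}\Pi_I,\qquad 0\leqslant T\leqslant1 .
\label{T}
\end{equation}
We measure the observable $T$ in the state $\rho^{\otimes N}$. If the outcome
is $\tau$, our estimate of $F(\rho)$ is
\[
  X=\tau^{1/k}.
\]

\begin{thm} \label{estimate}
{\rm(i)} Consider a family of index $\kappa\leqslant2$. For
$\eps,\delta\in(0,1)$ put
\[
  k=\Big\lceil\frac{12}{\eps}\log\frac{12}{\eps\delta}\Big\rceil,\qquad
  N=\Big\lceil\frac{4k}{\eps}\Big\rceil
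   \leqslant\frac{51}{\eps^2}\log\frac{12}{\eps\delta}.
\]
Then $\Prob(|X-F(\rho)|>\eps)\leqslant\delta$ for every density matrix $\rho$.

\noindent{\rm(ii)} Suppose that $\CC$ contains two orthogonal vectors, and that
$\eps\leqslant1/6$ and $\delta<1/4$. Then every measurement of
$\rho^{\otimes N}$ with the guarantee in {\rm(i)} has
\[
  N\geqslant\frac{1}{36\,\eps^2}\log\frac{1}{4\delta}.
\]
\end{thm}

\noindent{\sl Remark : } The operator $T$ is a quantum $U$-statistic
\cite{GB}. Measuring the spectrum of an average of noncommuting projections
is also the idea behind the quantum OR bound of \cite{HLM}. Part (ii) is the
usual biased-coin bound, noted in \cite{BBK}. We include its proof to record
the dependence on $\delta$.

\section{Proof of Theorem \ref{soundness}} \label{proof1}

Fix a unit vector $\psi$ and put
\[
  s_k=\big\|\Pi_k(P_\psi\otimes1)\Pi_k\big\|
     =\max_{w\in W_k,\ \|w\|=1}\|(\langle\psi|\otimes1)w\|^2 .
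\]
Choosing $w=\varphi^{\otimes k}$ with $\varphi\in\CC$ shows that
$s_k\geqslant F(\psi)$. For $v\in\otimes^k\H$ and a unit vector
$w\in W_{k+1}$ we have
\[
  |\langle w,\psi\otimes v\rangle|
  \leqslant\|(\langle\psi|\otimes1)w\|\,\|v\|
  \leqslant\sqrt{s_{k+1}}\,\|v\| .
\]
Therefore
\begin{equation}
  \|\Pi_{k+1}(\psi\otimes v)\|^2\leqslant s_{k+1}\|v\|^2 .
\label{dual}
\end{equation}

The main step compares $s_k$ with $s_{k+1}$.

\begin{lem} \label{step}
For $k\geqslant2$,
\begin{equation}
  1-s_k\geqslant(1-\theta_k)(1-s_{k+1}).
\label{recursion}
\end{equation}
\end{lem}

\noindent{\sl Proof : }
Let $w\in W_k$ be a unit vector attaining $s_k$, and put
$\xi=\psi\otimes w\in\H\otimes W_k$. By (\ref{swap}),
$s_k=\langle\xi,R_k\xi\rangle$. The operator $R_k$ is the identity on
$W_{k+1}$ and is at most $\theta_k$ on $K_k$. Hence, by (\ref{dual}),
\[
  s_k\leqslant\theta_k+(1-\theta_k)\|\Pi_{k+1}\xi\|^2
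     \leqslant\theta_k+(1-\theta_k)s_{k+1}.
\]
This is (\ref{recursion}). \hfill$\Box$

\medskip

We also need the limit of $s_k$. For product states it was identified in
\cite{WRG}, also by means of the de Finetti theorem.

\begin{lem} \label{limit}
$\lim_{L\to\infty}s_L=F(\psi)$.
\end{lem}

\noindent{\sl Proof : }
Choose a subsequence along which $s_L$ tends to its upper limit $s$. Let
$w_L\in W_L$ be a unit vector attaining $s_L$, and let $\sigma_L^{(2)}$ be its
reduced density matrix on two factors. By (a) and symmetry,
$\Tr[\Pi_2\sigma_L^{(2)}]=1$. Also
$\Tr[(P_\psi\otimes1)\sigma_L^{(2)}]=s_L$.

Let $\mu_L$ be the measures given by (\ref{definetti}). The unit sphere is
compact, so a further subsequence converges weakly to a probability measure
$\mu$. In the limit,
\[
  \int\|\Pi_2(\varphi\otimes\varphi)\|^2\,d\mu(\varphi)=1,\qquad
  \int|\langle\varphi,\psi\rangle|^2\,d\mu(\varphi)=s .
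\]
By the first identity and (c), $\mu$ is concentrated on $\CC$. The second
then gives $s\leqslant F(\psi)$. Since $s_L\geqslant F(\psi)$ for all $L$, the
lemma follows. \hfill$\Box$

\medskip

The factors in (\ref{recursion}) telescope:
\[
  1-\theta_j=\frac{(j-1)(j+1+\kappa)}{j(j+\kappa)},\qquad
  \prod_{j=k}^{L-1}(1-\theta_j)=\frac{k-1}{k+\kappa}\cdot\frac{L+\kappa}{L-1}.
\]
We iterate Lemma \ref{step} from $k$ to $L$ and let $L\to\infty$. By Lemma
\ref{limit},
\[
  1-s_k\geqslant\frac{k-1}{k+\kappa}\big(1-F(\psi)\big)
  \qquad(k\geqslant2).
\]
For $k=1$ this holds trivially. We have proved (\ref{toeplitz}).

We turn to (\ref{product}). The lower bound follows from
$\Pi_k\geqslant P_\varphi^{\otimes k}$ for $\varphi\in\CC$. For the upper
bound, first let $\rho=P_\psi$. By (a),
\[
  \Pi_k\psi^{\otimes k}=\Pi_k\big(\psi\otimes\Pi_{k-1}\psi^{\otimes(k-1)}\big),
\]
so (\ref{dual}) gives
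\begin{equation}
  Z_k(\psi)\leqslant s_kZ_{k-1}(\psi)\qquad(k\geqslant2).
\label{ratio}
\end{equation}
Together with $Z_1\leqslant1$ and (\ref{toeplitz}), this proves
(\ref{product}) for pure states.

Now let $\rho$ be mixed, and let $\Psi\in\H\otimes\H'$ be a purification. By
Lemma \ref{closure}, the vectors $\varphi\otimes\eta$, with $\varphi\in\CC$
and $\eta$ any unit vector of $\H'$, form a family of index $\kappa$. Its
projections are $\Pi_k\otimes S_k$. The fidelity of $\Psi$ with this family is
\[
  \max_{\varphi\in\CC}\,\max_{\|\eta\|=1}
  |\langle\varphi\otimes\eta,\Psi\rangle|^2
  =\max_{\varphi\in\CC}\langle\varphi,\rho\varphi\rangle=F(\rho).
\]
The vector $(\Pi_k\otimes1)\Psi^{\otimes k}$ is invariant under permutations
of the copies of $\H\otimes\H'$, and under permutations of the copies of $\H$
alone. It is therefore invariant under permutations of the copies of $\H'$.
Consequently
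\[
  \|(\Pi_k\otimes S_k)\Psi^{\otimes k}\|^2
  =\|(\Pi_k\otimes1)\Psi^{\otimes k}\|^2=Z_k(\rho).
\]
The pure case, applied to $\Psi$, now gives (\ref{product}). \hfill$\square$

\section{Proof of Theorem \ref{estimate}} \label{proof2}

We begin with (i), and write $F=F(\rho)$. The stated bound on $N$ follows from
\[
  N\leqslant\frac{48}{\eps^2}\log\frac{12}{\eps\delta}+\frac{5}{\eps^2}
\]
and $\log12>2$.

Consider first the upper tail. The inequality $\log x\leqslant x-1$, with
$x=\eps k/12$, and the choice of $k$ give
\[
  1+\log k\leqslant\log\frac{12}{\eps}+\frac{\eps k}{12}
          \leqslant\frac{\eps k}{6}.
\]
We apply the inequality of arithmetic and geometric means to
(\ref{product}). Since $\kappa\leqslant2$,
\[
  Z_k(\rho)^{1/k}\leqslant F+\frac1k\sum_{j=1}^k\frac3j
  \leqslant F+\frac{3(1+\log k)}{k}\leqslant F+\frac\eps2 .
\]
By (\ref{T}), $\E\,\tau=\Tr[T\rho^{\otimes N}]=Z_k(\rho)$. If $F+\eps>1$, the
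event $X>F+\eps$ is empty. Otherwise Markov's inequality yields
\begin{equation}
  \Prob(X>F+\eps)\leqslant\Big(\frac{F+\eps/2}{F+\eps}\Big)^k
  \leqslant\Big(1-\frac\eps2\Big)^k\leqslant e^{-\eps k/2}.
\label{upper}
\end{equation}

For the lower tail we may assume $F>\eps$. Choose $\varphi\in\CC$ with
$\langle\varphi,\rho\varphi\rangle=F$. Let $P_i$ be $P_\varphi$ acting on the
$i$-th copy, and put $Q=\sum_{i=1}^NP_i$. In the state $\rho^{\otimes N}$, the
observable $Q$ has the binomial law with parameters $N$ and $F$. By (b),
$\Pi_I\geqslant\prod_{i\in I}P_i$. The $P_i$ are commuting projections, so
summing over $I$ gives
\begin{equation}
  T\geqslant g(Q),\qquad\mbox{where }\ g(q)=\binom qk\Big/\binom Nk .
\label{domination}
\end{equation}

The operators $T$ and $Q$ need not commute, so we compare their resolvents.
Put $t=(F-\eps)^k>0$. Inversion reverses the order of positive definite
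operators, and (\ref{domination}) therefore implies
\[
  (T+t)^{-1}\leqslant(g(Q)+t)^{-1}.
\]
Since $2t/(\tau+t)\geqslant1$ when $0\leqslant\tau\leqslant t$, we obtain
\begin{equation}
  \Prob(X<F-\eps)\leqslant2t\,\Tr\big[(T+t)^{-1}\rho^{\otimes N}\big]
  \leqslant2\,\E\Big[\frac{t}{g(Q)+t}\Big].
\label{resolvent}
\end{equation}
The last expectation refers to the binomial law of $Q$.

Recall that $k\leqslant\eps N/4$. For $q\geqslant(F-\eps/4)N$ we have
$q-k\geqslant(F-\eps/2)N>0$, and so
\[
  g(q)=\prod_{i=0}^{k-1}\frac{q-i}{N-i}\geqslant\Big(F-\frac\eps2\Big)^k,
  \qquad
  \frac{t}{g(q)+t}\leqslant\Big(\frac{F-\eps}{F-\eps/2}\Big)^k
  \leqslant e^{-\eps k/2}.
\]
For smaller $q$ we bound $t/(g(q)+t)$ by $1$ and use Hoeffding's inequality:
\[
  \Prob\big(Q<(F-\eps/4)N\big)\leqslant e^{-\eps^2N/8}\leqslant e^{-\eps k/2}.
\]
Thus the right-hand side of (\ref{resolvent}) is at most $4e^{-\eps k/2}$.
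Adding (\ref{upper}), we find
\[
  \Prob(|X-F|>\eps)\leqslant5e^{-\eps k/2}
  \leqslant5\,(\delta/12)^6\leqslant\delta .
\]
This proves (i).

For (ii), let $\varphi_0,\varphi_1\in\CC$ be orthogonal, and put
\[
  \rho_p=pP_{\varphi_0}+(1-p)P_{\varphi_1}.
\]
For $p\geqslant1/2$ we have $F(\rho_p)=p$, because $p$ is the largest
eigenvalue and $\varphi_0\in\CC$. An estimator with the stated guarantee
distinguishes $\rho_{1/2}$ from $\rho_{1/2+3\eps}$, with both error
probabilities at most $\delta$. The fidelity of these two states is
\[
  B=\frac{1+\sqrt{1-36\eps^2}}{2}\geqslant1-18\eps^2 .
\]
The trace distance of their $N$-th tensor powers is at most $\sqrt{1-B^N}$.
Hence
\[
  2\delta\geqslant1-\sqrt{1-B^N}\geqslant\frac12B^N
  \geqslant\frac12e^{-36\eps^2N},
\]
where we used $1-x\geqslant e^{-2x}$ for $0\leqslant x\leqslant1/2$. This is
the claimed bound. \hfill$\square$

\section{Discussion} \label{disc}

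Lemmas \ref{closure} and \ref{fermion} and Theorem \ref{estimate} together
show that

\smallskip

\noindent the fidelity with product states, with Slater determinants or with
pure fermionic Gaussian states can be estimated, and tolerantly tested at any
threshold, with $O(\eps^{-2}\log(1/\eps\delta))$ copies, for systems of any
size.

\smallskip

The upper and lower bounds agree up to a constant factor when
$\delta\leqslant\eps\leqslant1/6$. For fixed $\delta$ they differ by a factor
of order $\log(1/\eps)$, and we do not know whether it can be removed. It is
absent for a single party, where $F$ is the largest eigenvalue of $\rho$
\cite{OW}. By Remark 1, removing it in general would take more than a better
upper bound on $Z_k$.

So far we have counted only copies. For $n$ parties of dimension $d$ the
estimator can also be implemented by a circuit, as follows. Choosing $I$ in
uniform superposition and running the $k$-copy product test on $I$ takes
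${\rm poly}(n,\log d,N)$ gates, and this circuit has acceptance operator $T$.
The alternating measurements of Marriott and Watrous \cite{MW} use no further
copies. They produce independent bits of mean $\tau$, where $\tau$ is
distributed as the outcome of measuring $T$.

The average $\hat\tau$ of $\lceil\eps^{-2k}\log(2/\delta)\rceil$ such bits is
within $\eps^k$ of $\tau$, with probability at least $1-\delta$. In that case
$|\hat\tau^{1/k}-\tau^{1/k}|\leqslant\eps$. After halving $\eps$ and $\delta$,
we obtain for fixed $\delta$ a circuit with
\[
  2^{O(\eps^{-1}\log^2(1/\eps))}\,{\rm poly}(n,\log d)
\]
gates. This improves the factor $2^{\tilde O(\eps^{-5})}$ in the running time
of \cite{BHN}. A running time polynomial in both $n$ and $1/\eps$ is not
expected, because estimating $F$ to inverse polynomial accuracy is NP-hard
\cite{BBK}.

Apart from (a)--(c), the only property of a family that enters our argument
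is the spectral bound (\ref{index}). A related spectral gap on three copies is
used in \cite{YR} to analyse two-copy tests. Here it is the summability of the
bounds $\theta_k$ over all $k$ that gives access to every value of the
fidelity. It would be interesting to know which other classes of states have a
bounded index.

\end{document}
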